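\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bw}{\mathbf w}
\newcommand{\bl}{\boldsymbol\lambda}

\begin{document}

\title[Denominators and Specializability]{Denominators and Specializability in Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When a formal Laurent series is expanded as a continued fraction, more and more primes usually turn up in the denominators of the coefficients. Occasionally they do not. For $f\in\Z[x]$ of degree $d\ge2$, with iterates $f^n$, set
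$$S_f=\sum_{n=0}^\infty\frac1{f^n(x)}.$$
If $f(x)=2x^3-3x^2+x+1$, for instance, then
$$S_f=\Bigl[0,\,x,\,-2x+3,\,-\frac x2+\frac14,\,-8x-4,\,\frac x4-\frac38,\,4x+2,\,x-\frac12,\,\dots\Bigr],$$
and we will see that no odd prime ever appears in a denominator.

Call a series \emph{specializable over} a ring $R\subseteq\Q$ if it is the value of a finite or convergent infinite continued fraction with partial quotients in $R[x]$. Constant partial quotients are allowed. Cohn \cite[Theorem 7.12]{cohn} proved that $S_f$ is specializable over $\Z$ exactly when $f$ lies in one of fourteen congruence classes. He observed that $x^2+x-1$ lies in none of them but produces no denominator greater than 2. He called such sums semi-specializable, and asked for their classification \cite[\S9]{cohn}.

In this paper we classify the sums $S_f$ that are specializable over $\Z[1/N]$, for every $N$ (Theorem \ref{main}). Cohn's theorem is the case $N=1$. Up to replacing $f(x)$ by $-f(-x)$, the new cases are
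\begin{align*}
f&\equiv a\pmod{x^2(x-a)},\\
f&\equiv x^2-x+1+ax(x-1)^2\pmod{x^2(x-1)^2},\\
f&\equiv -x^2+x+1\pmod{x^2(x-1)^2},
\end{align*}
where $|a|\ge2$. The first two require that $a$ be inverted, and the third that 2 be inverted. For every $f$ outside these classes and Cohn's, infinitely many primes occur. We also determine when the denominators are bounded, and answer the question about semi-specializability (\S\ref{semi}).

Over $\Z$, a polynomial can be excluded by computing a few partial quotients. No such computation can exclude all $N$ at once, so we need to control the entire expansion. We do this by means of the equation
\begin{equation}\label{fe}
S_f(x)=1/x+S_f(f(x)).
\end{equation}
It leads to a substitution that generates the continued fraction of $S_f$ for every $f$ with $d\ge3$ (Corollary \ref{fixed}), and to recurrences along the orbit of 0, which we study using unit equations and reduction modulo primes.

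Related work concerns specializability over $\Z$ of other expressions in the iterates of $f$; see Tamura \cite{tamura}, Mc Laughlin \cite{mcl} and Nieuwveld \cite{nieu}. Reduction of continued fractions modulo primes is discussed by van der Poorten \cite{vdp}. In the language of orthogonal polynomials, \eqref{fe} combines a polynomial mapping \cite{gva} with Uvarov's addition of a point mass \cite{uvarov}, and formula \eqref{K0} below is classical in that setting. Badziahin \cite{badz} has used functional equations in a similar way to expand Mahler products.

We now fix notation. Signs are simpler if we write
$$\langle A_1,A_2,A_3,\dots\rangle=\cfrac1{A_1-\cfrac1{A_2-\cdots}}=[0,A_1,-A_2,A_3,\dots].$$
The convergents $P_n/Q_n$ are given by
$$M_n=\begin{pmatrix}P_n&P_{n-1}\\Q_n&Q_{n-1}\end{pmatrix}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}E(A_1)\cdots E(A_n),\qquad E(A)=\begin{pmatrix}A&1\\-1&0\end{pmatrix}.$$
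A series $F\in\Q((1/x))$ of negative degree has a unique \emph{regular} expansion, in which every $A_n$ is a non-constant polynomial. For this expansion $\deg(Q_nF-P_n)=-\deg Q_{n+1}$, and every $P/Q$ with $\deg Q+\deg(QF-P)<0$ is a convergent (Legendre's criterion).

The \emph{kernel} of a pair of polynomials $(u,v)$, or of a matrix with this bottom row, is the polynomial
$$K(x,z)=\frac{u(x)v(z)-v(x)u(z)}{x-z}.$$
It is unchanged by right multiplication by $\SL(\Q)$. The kernels $K_n$ of the matrices $M_n$ satisfy $K_0=0$ and
\begin{equation}\label{cd}
K_n(x,x)-K_{n-1}(x,x)=A_n'(x)Q_{n-1}(x)^2.
\end{equation}
Throughout, we write $c_j=f^j(0)$ and $b_j=f'(c_j)$.

Finally, if $S_f$ is a rational function, of degree $m$ as a map, then \eqref{fe} gives $dm\le m+1$. Hence $S_f=1/(x-r)$ and $f=x^2/r-x+r$ for some $r$. So $S_f$ is irrational except for $f=x^2-x+1$ and $f=-x^2-x-1$, whose sums are $1/(x-1)$ and $1/(x+1)$.

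\section{Constant Partial Quotients}

A series may be specializable over $R$ although its regular expansion is not defined over $R$. The following lemma limits this phenomenon. Its proof is the usual reduced word argument behind Nagao's theorem \cite{nagao}.

\begin{lem}\label{reg}
Let $F$ have negative degree and be a limit of finite continued fractions with partial quotients in $R[x]$. Let $A_n$, $M_n$ and $K_n$ refer to its regular expansion.
\begin{enumerate}
\item For each $n$ there is an upper triangular $B_n\in\SL(\Q)$ with $M_nB_n\in\SL(R[x])$. In particular, $K_n\in R[x,z]$.
\item If $F\in R[[1/x]]$, then each $A_n$ lies in $R[x]$ and has a unit of $R$ as its leading coefficient.
\end{enumerate}
\end{lem}

\begin{proof}
Choose one of the finite continued fractions, $\xi$, so close to $F$ that its regular expansion begins with $A_1,\dots,A_n$. Let $T(h)=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$, and write
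$$\xi=g_0T(h_1)g_1\cdots T(h_k)g_k(\infty),\qquad g_i\in\SL(R),\quad h_i\in R[x],$$
with $k$ minimal. Then no $h_i$ is constant, and none of $g_1,\dots,g_k$ is upper triangular. Working from the right, we see that $g_0^{-1}(\xi)$ has positive degree. Hence $g_0(\infty)=0$, so $g_0=M_0B_0$ with $B_0$ upper triangular.

If $B_{i-1}$ is upper triangular with first entry $t$, then
$$B_{i-1}T(h_i)g_i=T(t^2h_i)B_{i-1}g_i=E(-t^2h_i-s)B_i,$$
where $s=B_{i-1}g_i(\infty)\in\Q$ and $B_i\in\SL(\Q)$ is upper triangular. The non-constant polynomials $-t^2h_i-s$ therefore form the regular expansion of $\xi$, and $M_iB_i=g_0T(h_1)\cdots T(h_i)g_i$. This proves (1).

For (2), suppose that $A_1,\dots,A_{n-1}\in R[x]$ and $\langle A_n,A_{n+1},\dots\rangle\in R[[1/x]]$. Then $B_{n-1}\in\SL(R)$, so the leading coefficient of $A_n$ lies in $R$. So does its reciprocal, which is the leading coefficient of $\langle A_n,\dots\rangle$. Thus $\langle A_n,\dots\rangle^{-1}=A_n-\langle A_{n+1},\dots\rangle$ has coefficients in $R$, and the induction continues.
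\end{proof}

\section{The Substitution}

Let $M\in\SL(\Q[x])$ have bottom row $(u,v)$ and kernel $K$. Let $\bU,\bV$ be the columns of $T(1/x)M(f(x))$, with bottom entries $U=u\circ f$ and $V=v\circ f$. Set
$$\bl=\frac{U(0)\bV-V(0)\bU}x,\qquad \tilde K(x,z)=K(f(x),f(z))\,\frac{f(x)-f(z)}{x-z}.$$
The bottom entry of $\bl$ is the polynomial $\lambda(x)=-\tilde K(x,0)$. We attach to $K$ the number
$$y=1-\lambda(0)=1+b_0K(c_1,c_1).$$
Neither $\bl$ nor $y$ changes when $M$ is multiplied on the right by an element of $\SL(\Q)$. If $U(0)=u(c_1)$ is non-zero, we also set $\hat\bU=\bU/U(0)$ and $\bw=y\hat\bU+\bl$. Their bottom entries $\hat U$ and $w$ both take the value 1 at 0.

\begin{lem}\label{ker}
The matrices
$$M^0=\bigl(\bU+U(0)\bl/y,\ \bV+V(0)\bl/y\bigr),\qquad M^+=(x\hat\bU,\ \bw),$$
defined when $y\ne0$ and when $U(0)\neq0$ respectively, lie in $\SL(\Q[x])$. Their kernels are
\begin{align}
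K^0&=\tilde K-\lambda(x)\lambda(z)/y,\label{K0}\\
K^+&=\tilde K+\hat U(x)\lambda(z)+\lambda(x)\hat U(z)+y\hat U(x)\hat U(z).\label{Kp}
\end{align}
In particular, whenever the terms are defined,
\begin{equation}\label{three}
K^0(0,0)=1-1/y,\qquad K^+(x,0)=\hat U(x),\qquad K^+-K^0=w(x)w(z)/y.
\end{equation}
\end{lem}

\begin{proof}
Since $\det M(c_1)=1$, the top entries of $\bU$, $\bV$ and $\bl$ differ from polynomials by $U(0)/x$, $V(0)/x$ and $-y/x$. So both matrices are polynomial. Their determinants are found from $\det(\bU,\bV)=1$, $\det(\bU,\bl)=U(0)/x$ and $\det(\bV,\bl)=V(0)/x$. Now $\tilde K$ is the kernel of $(U,V)$, so \eqref{K0} follows on expanding and using $U(0)V-V(0)U=x\lambda$. For \eqref{Kp}, use $(x-z)\tilde K=z\hat U(x)\lambda(z)-x\lambda(x)\hat U(z)$.
\end{proof}

Now take any word $A_1,A_2,\dots$ in $\Q[x]$, regular or not, and put
$$q_n=Q_n(c_1),\qquad \pi_n=q_nq_{n-1},\qquad y_n=1+b_0K_n(c_1,c_1).$$
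If the word is finite, we assume that the last $q_n$ is non-zero. Two consecutive $q_n$ cannot vanish, so the word splits into single letters $A_n$ with $\pi_n\ne0$ and pairs $A_n,A_{n+1}$ with $q_n=0$.

We replace each piece by a block, defining numbers $\omega_n$ as we go, with $\omega_0=1$. Write $A^*$ for the polynomial part of $A(f(x))/x^2$, and abbreviate $q=q_{n-1}$, $\omega=\omega_{n-1}$, $\pi=\pi_n$, $y=y_n$. Every block begins with $(q/\omega)^2A_n^*$, and continues as follows:
$$\renewcommand{\arraystretch}{2.1}
\begin{array}{llll}
\text{(i)}&q_n\ne0,\ y\ne0:&-\dfrac{\omega^2}y\Bigl(x-\dfrac\pi y\Bigr),\ \dfrac{\omega_n^2}y\Bigl(x+\dfrac\pi y\Bigr);&\omega_n=-\dfrac{y^2}{\pi\omega},\\
\text{(ii)}&q_n\ne0,\ y=0:&-\dfrac{\omega^2}\pi x^2;&\omega_n=-\omega,\\
\text{(iii)}&q_n=0,\ y\ne0:&-\dfrac{\omega^2}yx,\ \dfrac{y^2}{q^2\omega^2}A_{n+1}(f),\ \dfrac{\omega^2}yx;&\omega_{n+1}=\omega,\\
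\text{(iv)}&q_n=0,\ y=0:&\dfrac{\omega^2}{q^2}x^2A_{n+1}(f);&\omega_{n+1}=-\omega.
\end{array}$$
Let $\Phi(A_1,A_2,\dots)$ be the word consisting of $x$ followed by these blocks.

\begin{thm}\label{subst}
If $q_m\ne0$, then
$$\frac1x+\langle A_1(f),\dots,A_m(f)\rangle=\langle\Phi(A_1,\dots,A_m)\rangle.$$
\end{thm}

\begin{proof}
Let $\bU_n,\bU_{n-1},\bl_n$ be the columns $\bU,\bV,\bl$ attached to $M_n$. Where the denominators are non-zero, put
$$\bX_n=x\bU_n/q_n,\qquad \bw_n^+=y_n\bU_n/q_n+\bl_n,\qquad \bw_n^-=y_n\bU_{n-1}/q_{n-1}+\bl_n.$$
We claim that if $q_n\ne0$, then the matrix of the word $\Phi(A_1,\dots,A_n)$ is $(\omega_n\bX_n,\bw_n^+/\omega_n)$. This implies the theorem, and it holds for $n=0$. Assume it for $n-1$.

From $\bU_n+\bU_{n-2}=A_n(f)\bU_{n-1}$ and \eqref{cd} we get
$$\bw_{n-1}^+-\bw_n^-=q\left(\frac{A_n(f)-A_n(c_1)}x-b_0A_n'(c_1)\right)\bU_{n-1}=q^2A_n^*\bX_{n-1}.$$
So the first letter of the block produces the column $-\bw_n^-/\omega$.

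In case (i) we have $x\bl_n=(\pi/y)(\bw_n^--\bw_n^+)$, whence
$$y\bX_{n-1}=\Bigl(x-\frac\pi y\Bigr)\bw_n^-+\frac\pi y\bw_n^+,\qquad y\bX_n=\Bigl(x+\frac\pi y\Bigr)\bw_n^+-\frac\pi y\bw_n^-.$$
The next two columns are therefore $\bw_n^+/\omega_n$ and $\omega_n\bX_n$. In case (ii) we have $\bw_n^\pm=\bl_n$ and $\bX_{n-1}-\bX_n=x^2\bl_n/\pi$, so the next column is $-\omega\bX_n$.

If $q_n=0$, then $q_{n+1}=-q$, $y_{n+1}=y$ and $\bl_{n+1}=\bl_n=-q\bU_n/x$. Using $A_{n+1}(f)\bU_n=\bU_{n+1}+\bU_{n-1}$, we find that the next three columns in case (iii) are $-\omega q\bU_n/y$, $\bw_{n+1}^+/\omega$ and $\omega\bX_{n+1}$. In case (iv) we have $\bw_n^-=\bw_{n+1}^+$, and the next column is $-\omega\bX_{n+1}$.
\end{proof}

When $d\ge3$, the substitution takes regular words to regular words. By \eqref{fe} and the uniqueness of regular expansions, we obtain the following.

\begin{cor}\label{fixed}
If $d\ge3$, then the regular expansion of $S_f$ is fixed by $\Phi$.
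\end{cor}

The first $n$ letters of a word determine at least $n+1$ letters of its image, so this generates the entire expansion.

\section{Applications of the Substitution}\label{appl}

In this section we suppose that $f(0)=f(c)=c\ne0$. Then $\lambda(c)=0$, $\hat U(c)=1$ and $\tilde K(c,c)=b_1K(c,c)$. So the numbers attached to $K^0$ and $K^+$ are
\begin{equation}\label{affine}
y^0=b_1y+1-b_1,\qquad y^+=(b_0+b_1)y+1-b_1.
\end{equation}
Any two consecutive columns in the proof of Theorem \ref{subst} form a matrix of type $M^0$ or $M^+$, up to a constant matrix. Evaluating at $c$, we find the following values of $q$, $\pi$ and $y$ along each block of the new word:
$$\begin{array}{llll}
&q&\pi&y\\[2pt]
\text{(i)}&-y/\omega,\ y/\omega_n,\ c\omega_n&-cy,\ \pi,\ cy&y^+,y^0,y^+\\
\text{(ii), (iv)}\quad&0,\ -c\omega&0,\ 0&y^+,y^+\\
\text{(iii)}&-y/\omega,\ 0,\ y/\omega,\ c\omega\qquad&-cy,\ 0,\ 0,\ cy\qquad&y^+,y^0,y^0,y^+.
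\end{array}$$
The last $q$ is never zero, so we may iterate $\Phi$ starting from the word $x$. Each word obtained is a prefix of the next, and their values are the partial sums of $S_f$. Let $A_1,A_2,\dots$ be the limiting word. It is the regular expansion of $S_f$ if $d\ge3$. We have $\pi_1=c$ and $y_1=1+b_0$, and if $y_1\ne0$ then
\begin{equation}\label{start}
A_1=x,\qquad A_2=x^*,\qquad A_3=-\frac x{y_1}+\frac c{y_1^2},\qquad A_4=\frac{y_1^3x}{c^2}+\frac{y_1^2}c.
\end{equation}

\begin{prop}\label{fam3}
If $f\equiv a\pmod{x^2(x-a)}$ with $a\ne0$, then the least common denominator of the coefficients in the regular expansion of $S_f$ is $a^2$.
\end{prop}

\begin{proof}
Here $d\ge3$, $c=a$ and $b_0=0$. So $y_n=1$, and by induction $\pi_n=\pm a$ and all blocks are of kind (i). Thus $|q_n|$ alternates between 1 and $|a|$, and $|\omega_n|=1/|q_n|$. The $n$th block is
$$q_{n-1}^4A_n^*,\qquad -(x-\pi_n)/q_{n-1}^2,\qquad (x+\pi_n)/q_n^2.$$
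Hence $a^2A_n\in\Z[x]$ for all $n$, while $A_4=(x+a)/a^2$.
\end{proof}

\begin{prop}\label{fam4}
If $f\equiv x^2-x+1+ax(x-1)^2\pmod{x^2(x-1)^2}$ with $a\ne0$, then the regular expansion of $S_f$ is defined over $\Z[1/a]$. If $|a|\ge2$, its denominators are unbounded.
\end{prop}

\begin{proof}
Here $d\ge3$, $c=1$, $y^0=y$ and $y^+=ay$. By induction $y_n$ is a power of $a$, $\pi_n=\pm y_n/a$, and all blocks are of kind (i). So all $q_n$ and $\omega_n$ are units of $\Z[1/a]$, which proves the first assertion.

The $n$th block is $A_{3n-1},A_{3n},A_{3n+1}$. Since $\omega_n\omega_{n-1}=-a^2\pi_n$, the ratio $|\omega_n/q_n|$ is 1 for even $n$ and $a^2$ for odd $n$. If $r_n=|q_n/q_{n-1}|$, then
$$r_{3n+1}=\omega_n^2/|y_n|=(\omega_n/q_n)^2r_n/|a|.$$
Along $n=1,4,13,40,\dots$, therefore, $r_n$ is multiplied alternately by $|a|^3$ and $|a|^{-1}$. The leading coefficient of $A_{3n}$ is $\pm a^2/r_{3n+1}$, which tends to 0 along this sequence if $|a|\ge2$.
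\end{proof}

\begin{prop}\label{fam5}
Let $f\equiv-x^2+x+1\pmod{x^2(x-1)^2}$. The denominators in the regular expansion of $S_f$ divide $16$ if $d\ge3$, and divide $2$ if $d=2$.
\end{prop}

\begin{proof}
Here $c=1$, $y^0=2-y$ and $y^+=2$, so $y_n\in\{0,2\}$ for $n\ge1$. We have $\pi_1=\pi_3=1$, and since $y_3=0$ the table shows that every other $\pi_n$ is 0 or $\pm2$. Put $s_n=|q_n|$ if $q_n\ne0$, and $s_n=2/|q_{n-1}|$ otherwise. Then $s_ns_{n-1}=2$ for $n\ne1,3$, so
$$s_0,s_1,s_2,\ldots=1,\ 1,\ 2,\ \tfrac12,\ 4,\ \tfrac12,\ 4,\dots.$$
In terms of $C_n=s_{n-1}^2A_n$, the four kinds of block become
\begin{gather*}
(C_n^*,\,-2x+\pi_n,\,2x+\pi_n),\qquad(C_n^*,\,-4x^2/\pi_n),\\
(C_n^*,\,-2x,\,C_{n+1}(f),\,2x),\qquad(C_n^*,\,x^2C_{n+1}(f)).
\end{gather*}
Hence every $C_n$ lies in $\Z[x]$, which settles the case $d\ge3$.

Now let $f=-x^2+x+1$. Then $C_2^*,C_3^*,C_4^*$ are $0,2,-2$, so by induction $C_n\in2\Z[x]$ for $n\ge5$. By \eqref{start}, each sufficiently long partial sum has the form
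$$\Bigl\langle x,\,-1,\,-\frac x2+\frac14,\,8x+4-8Z\Bigr\rangle=\frac1{x+1-2\,[0,\,2-x,\,2,\,x-Z]}$$
with $Z=\langle C_5/2,\dots,C_m/2\rangle$. So $Y=(x+1-1/S_f)/2$ is a limit of finite continued fractions over $\Z[x]$. It has negative degree because $S_f=x^{-1}-x^{-2}+\cdots$. It has integer coefficients because, modulo 2, we have $f\equiv x^2-x+1$ and hence $S_f\equiv1/(x-1)$. By Lemma \ref{reg}, the regular expansion $\langle D_1,D_2,\dots\rangle$ of $Y$ is defined over $\Z$. That of $S_f$ is $\langle x+1,D_1/2,2D_2,D_3/2,\dots\rangle$.
\end{proof}

\section{States and Moves}

We turn to necessary conditions. From now on $S=S_f$ is irrational, and $A_n$, $Q_n$, $M_n$, $K_n$ refer to its regular expansion. Corollary \ref{fixed} fails for quadratics, so we first isolate the part of it that holds in every degree.

A \emph{state} is a pair $(u,K_n)$ in which $u\ne0$ is a constant multiple of $Q_n$ or $Q_{n-1}$. The \emph{gap} of a multiple of $Q_j$ is $\deg A_{j+1}$. We apply the notation of Lemma \ref{ker} to a state by taking $M\in M_n\SL(\Q)$ with lower left entry $u$. Every $K_n$ belongs to a state with $u(c_1)\ne0$. Note that $K_1=1$, that $(1,K_0)$ and $(1,K_1)$ are states, and that so is $(x,K_1)$ if $d\ge3$.

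\begin{lem}\label{moves}
Let $(u,K)$ be a state with gap $e$.
\begin{itemize}
\item[$(\alpha)$] If $u(c_1)\ne0$ and $de\ge3$, then $(x\hat U,K^+)$ is a state, with gap $de-2$.
\item[$(\beta)$] If $y\ne0$, then $(U+U(0)\lambda/y,\,K^0)$ is a state.
\item[$(\gamma)$] If $u(c_1)\ne0$, then $(w,K^+)$ is a state. If also $y=0$, its gap is at least $2$.
\end{itemize}
If $u(c_1)=0$, then $U$ or $U/x$ belongs to a state with gap at least $de$.
\end{lem}

\begin{proof}
Define the size of a column with entries $P,Q$ to be $(\deg Q,\deg(QS-P))$. Suppose that both columns of $M'\in\SL(\Q[x])$ have size at most $(m,-m)$, and choose $j$ with $\deg Q_j\le m<\deg Q_{j+1}$. If $\deg Q_j<m$, then the determinant of either column with $(P_j,Q_j)$ has negative degree and so vanishes, which is absurd. Hence $\deg Q_j=m$, and the same estimate shows that $M_j^{-1}M'$ is constant. Moreover, a column of $M'$ whose size is not exactly $(m,-m)$ is a multiple of a column of $M_j$.

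Now let $K=K_n$ and $m=\deg Q_n$. By \eqref{fe}, the size of $\bV$ is at most $(dm,-dm)$, and that of $\bl$ is at most $(dm-1,-dm-1)$. The size of $\bU$ is $(dm,-dm-de)$ or $(dm-de,-dm)$, according as $u$ is a multiple of $Q_n$ or of $Q_{n-1}$. Since $de\ge2$, the previous paragraph applies to $M^0$ with $dm$ in place of $m$, and to $M^+$ with $dm+1$ or $dm-1$ respectively. The same sizes give $(\alpha)$, $(\beta)$ and $(\gamma)$.

If $u(c_1)=0$, the ratio of the entries of $\bU$ has reduced denominator $U$ or $U/x$, and Legendre's criterion applies.
\end{proof}

We refer to $\alpha$, $\beta$ and $\gamma$ as \emph{moves}. When both are defined, $\beta$ and $\gamma$ produce proportional polynomials. The $\beta$-orbit of a kernel \emph{stops} if it reaches $y=0$.

\emph{Until Theorem \ref{main}, we assume that $S$ is specializable over $R=\Z[1/N]$.} We may replace $N$ by any multiple, and we take it to be even and divisible by the leading coefficient of $f$. Then $S\in R[[1/x]]$. By Lemma \ref{reg}, all $Q_n$ and $K_n$ are defined over $R$, and the leading coefficient of each $Q_n$ is a unit.

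\begin{lem}\label{units}
Let $(u,K)$ be a state such that $u$ has unit leading coefficient. Then each of $y$ and $u(c_1)$ is zero or a unit. If $u(c_1)\ne0$, then $w$ also has unit leading coefficient. If $d\ge3$ and $c_1,c_2,\dots$ are units, then $u(c_j)$ is zero or a unit for every $j\ge1$.
\end{lem}

\begin{proof}
Both $y$ and $u(c_1)$ lie in $R$. The kernels $K^0$ and $K^+$, when they exist, are defined over $R$. So \eqref{three} shows that $1/y\in R$ and that $U/u(c_1)\in R[x]$, and the leading coefficient of the latter gives $1/u(c_1)\in R$. The second assertion holds because $w\in R[x]$ is a multiple of some $Q_n$ and $w(0)=1$. The third follows by induction on $j$, since one of $xU$, $U$, $U/x$ belongs to a state.
\end{proof}

Call a set of rational numbers \emph{smooth} if its non-zero elements lie in a finitely generated subgroup of $\Q^\times$. We use the following theorem only for $k=2$, where it is due to Mahler \cite{mahler}, and for $k=3$; see Evertse \cite{evertse}.

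\begin{thm}\label{sunit}
The equation $t_1+\dots+t_k=1$ has only finitely many solutions in a given smooth set for which no non-empty subsum vanishes.
\end{thm}

In particular:
\begin{itemize}
\item[(U)] If $s$, $t$ and $s+t$ range over a smooth set and $t\ne0$, then $s/t$ takes only finitely many values.
\end{itemize}

\section{Infinite Orbits}

\begin{prop}\label{finite}
The orbit of $0$ under $f$ is finite.
\end{prop}

\begin{proof}
Suppose not, so that $c_j\ne0$ for $j\ge1$ and $|c_j|\to\infty$. Siegel \cite{siegel} proved that if $F\in\Z[x]$ has two distinct roots, then the greatest prime factor of $F(n)$ tends to infinity with $|n|$. Taking $F=xf(x)$, we see that infinitely many primes divide one of $c_1,c_2,\dots$.

First suppose that some $u_0=Q_n$ has a gap $e$ with $de\ge3$. Then $de-2\ge e$, so Lemma \ref{moves} gives states with polynomials $u_{k+1}=x^{\epsilon_k}u_k(f)$, where $\epsilon_k=1$ unless $u_k(c_1)=0$. Now $u_k(c_1)$ is a non-zero multiple of $u_0(c_{k+1})$, which is non-zero for large $k$. After discarding finitely many terms, we may assume that every $\epsilon_k$ is 1. Then $u_k(c_1)=c_1\cdots c_k\,u_0(c_{k+1})$ is a unit. So every $c_k$ is a unit, a contradiction.

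Thus $d=2$ and every gap is 1. By Lemma \ref{moves}, no state has $y=0$ or $u(c_1)=0$.

\emph{Suppose that $b_0\ne0$.} Apply $M\mapsto M^0$ to $M_2$ a total of $k$ times. Let $(u_k,v_k)$ be the resulting bottom row, and $\eta_k$ the corresponding value of $y$. Each of $u_k$ and $v_k$ forms a state with the kernel of this row. Put
$$s_k=u_k(c_1)^2/\eta_k,\qquad t_k=v_k(c_1)^2/\eta_k,\qquad g_k=u_k(c_1)v_k(c_1)/\eta_k,$$
all of which are units. By \eqref{three}, the move $\gamma$ applied to $u_k$ gives a state with $y=\eta_{k+1}(1+b_0s_{k+1}/s_k)$. By (U), the ratio $s_{k+1}/s_k$ takes finitely many values, and likewise so does $t_{k+1}/t_k$. Hence $s_k$, $t_k$ and $g_k$ have logarithmic height $O(k+1)$.

Let $\phi_k=u_k/v_k$, so that $\phi_k(c_1)=s_k/g_k$. Inverting the definition of $M^0$ gives
$$\phi_i(f(x))=\frac{(x+g_i)\phi_{i+1}(x)-s_i}{t_i\phi_{i+1}(x)+x-g_i},$$
a linear fractional transformation of determinant $x^2$. Writing $h$ for the logarithmic height, we get
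$$h(\phi_i(c_{j+1}))\le h(\phi_{i+1}(c_j))+\log|c_j|+O(i+1).$$
Since $\log|c_{j+1}|=2\log|c_j|+O(1)$, it follows that
$$h(\phi_0(c_{k+1}))\le\sum_{j=1}^k\log|c_j|+O(k^2)=\log|c_{k+1}|+O(k^2).$$
But $\phi_0=Q_2/Q_1$ is a map of degree 2, so the left side is $2\log|c_{k+1}|+O(1)$. This is impossible, because $\log|c_k|$ grows exponentially.

\emph{Suppose that $b_0=0$}, so that $y=1$ and $\lambda(0)=0$ always. Consider the pairs $(u,v)\in R[x]^2$ such that $u$ has unit leading coefficient and forms a state with the kernel of $(u,v)$. This set contains $(1,0)$ and is stable under
$$\beta(u,v)=(U+U(0)\lambda,\ V+V(0)\lambda).$$
It is also stable under $\tau\beta$, where $\tau(u,v)=(u,\,v-xu/u(0)^2)$, since by \eqref{three} the kernel of $\tau\beta(u,v)$ is $K^+$.

Choose a prime $p\nmid Nc_1(c_2-c_1)$ that divides some $c_j$ with $j\ge1$. Then 0 lies on a cycle of $f$ modulo $p$. Regard our pairs as functions from this cycle to $\mathbb F_p^2$, and let $X$ be the finite set of functions so obtained. The map $\beta$ induces a map $X\to X$, which is injective. Indeed, the value of $\beta(u,v)$ at 0 is $(U(0),V(0))$, and its value at any other point is the image of $(U,V)$ under a matrix of determinant 1 depending only on that point and on $(U(0),V(0))$.

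So $\beta$ permutes $X$, and hence $\tau X\subseteq X$. Therefore $\beta(1,-jx)\in X$ for every $j\ge0$. Its first component takes the value $1-j(c_2-c_1)/c_1$ at $c_1$, and this vanishes modulo $p$ for some $j$. But $u(c_1)$ is always a unit.
\end{proof}

\section{Specializability}

It remains to go through the finite orbits. We write $[j]_t=1+t+\dots+t^{j-1}$, and use a dash to mark the value of a quantity after a move. All the formulas for moves below come from evaluating \eqref{K0}, \eqref{Kp} and $w=y\hat U+\lambda$ on the orbit.

\begin{lem}\label{L1}
If $f(0)=0$, then $b_0\in\{0,-1\}$.
\end{lem}

\begin{proof}
By \eqref{three}, the move $\beta$ gives $y'=1+b_0(1-1/y)$. If $b_0\ne0,-1$, the values of $y$ on the $\beta$-orbit of $K_1$ are $[j+1]_{b_0}/[j]_{b_0}$ for $j\ge1$. So every $[j]_{b_0}$ is a unit. This is absurd if $b_0=1$, and otherwise contradicts (U) applied to $b_0^j-1$.
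\end{proof}

If $f(0)=a\ne0$, then $F(x)=f(ax)/a$ lies in $\Z[x]$ and has the same numbers $b_j$. Moreover $S_F(x)=aS_f(ax)$ is specializable over $\Z[1/aN]$. In the remaining lemmas we therefore assume that $f(0)=1$. Finite orbits in $\Z$ are well understood (see \cite{nark,np}), but we include the short argument that we need.

\begin{lem}\label{orbits}
The orbit of $0$ is one of
\begin{gather*}
0\to1\to1,\qquad0\to1\to0,\qquad0\to1\to c\to1\quad(c\ne0,1),\\
0\to1\to-1\to-1,\qquad0\to1\to2\to-1\to2.
\end{gather*}
\end{lem}

\begin{proof}
We use the fact that $r-s$ divides $f(r)-f(s)$. Consecutive differences around a cycle have equal absolute value, so cycles have length at most 2.

Let $r\to s\to t$ be distinct, with $t$ periodic and $s$ not. If $t$ is fixed, then $r-s$ and $r-t$ divide $s-t$, so $r=(s+t)/2$. A predecessor of $r$ would be within $|r-t|$ of both $s$ and $t$, so there is none.

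If $t$ lies in a 2-cycle $\{t,t'\}$, then $(x-s)(x-t')$ divides $f-t$, and setting $x=t$ gives $|s-t|=1$. Since $r-s$ and $r-t'$ divide $s-t$, the integers $t,s,r,t'$ are consecutive. A predecessor of $r$ would be adjacent to $r$, so again there is none. In both cases $r=0$ and $s=1$, which gives the last two orbits. If there is no such triple, the orbit is one of the first three.
\end{proof}

\begin{lem}\label{L2}
If $0\to1\to1$, then $b_0=0$, or $b_1=1$, or $(b_0,b_1)$ is $(-1,0)$ or $(1,-1)$.
\end{lem}

\begin{proof}
The set of values of $y$ is stable under both maps \eqref{affine}, since they agree at $y=0$. Suppose that $b_0\ne0$ and $b_1\ne1$. The two slopes differ, so one is non-zero, and the set is finite by (U). It contains 1 and $1+b_0$, so both slopes have absolute value at most 1. Neither map can be a translation. Hence $\{b_1,b_0+b_1\}=\{0,-1\}$.
\end{proof}

\begin{lem}\label{L3}
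If $0\to1\to0$, then $b_1=0$ and $b_0\in\{-1,-2\}$.
\end{lem}

\begin{proof}
Put $\rho=u(0)/u(1)$, $\ell=K(0,1)$, $k=K(0,0)$ and $\Lambda=b_0b_1$. Then $\hat U(1)=\rho$, $\lambda(1)=\ell$ and $w(1)=y\rho+\ell$, and
$$\begin{array}{rlll}
\beta:&\ell'=-\ell/y,&k'=1-1/y,&y'=1+\Lambda k-b_0\ell^2/y,\\
\alpha,\gamma:&\ell'=\rho,&k'=1,&y'=1+\Lambda k+b_0(2\ell\rho+y\rho^2).
\end{array}$$
Also $\rho'=1/(y\rho+\ell)$ for $\beta$ and $\gamma$, and $\rho'=0$ for $\alpha$ if $\rho\ne0$.

\emph{Suppose that $\Lambda\ne0$.} Modulo a prime not dividing $N\Lambda$, the move $\beta$ is injective on triples $(\ell,k,y)$ and never produces $k=1$. An orbit that did not stop would be purely periodic modulo this prime, by Lemma \ref{units}. So every $\beta$-orbit that starts with $k=1$ stops.

Starting from $K_1$, we thus reach a kernel with $y=0$ and $\ell\ne0$. From it $\gamma$ leads to a state with $\rho=1/\ell$ and gap at least 2. Then $\alpha$ followed by $\gamma$ gives $(\ell,k,y)=(0,1,1+\Lambda)$. On the $\beta$-orbit of this kernel, $y$ runs through the numbers $[j+1]_\Lambda/[j]_\Lambda$, taking each twice. Since the orbit stops, $\Lambda=-1$.

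Now $\beta$ decreases $(1-k)y/\ell^2$ by $b_0$, so an orbit starting with $k=1$ and $\ell y\ne0$ never stops. If $b_0=1$, then $K_1$ is such a start. If $b_0=-1$, then $\gamma$ takes $(1,K_1)$ to one, with $\ell=1$ and $y=-2$. This is a contradiction.

\emph{Suppose that $b_0=0$.} Then $\gamma$ acts by $(\ell,\rho)\mapsto(\rho,1/(\rho+\ell))$. Starting from $(0,1)$, all later pairs consist of positive units. The map is injective modulo a prime not dividing $N$, so some later pair is congruent to $(0,1)$, a contradiction.

\emph{Suppose that $b_1=0$ and $|1+b_0|\ge2$.} Then $f\ne(x-1)^2$, so $d\ge3$. Record states as $(\rho,\ell,y)$, and let $\mathcal R$ be the set of finite non-zero values of $\rho$. From a state with $\rho\in\mathcal R$, the moves $\alpha,\gamma$ lead to $(1/\rho,0,1)$. So $\mathcal R$ is closed under inversion, and $(\rho,0,1)$ occurs for each $\rho\in\mathcal R$.

Applying $\gamma$ to $(\rho,0,1)$ gives $(1/\rho,\rho,1+b_0\rho^2)$. Here $\rho=w(1)$ is a unit, so $\mathcal R$ is finite by (U). A second $\gamma$ shows that $(1+b_0)\rho+1/\rho\in\mathcal R\cup\{0\}$. This exceeds $\rho$ in absolute value when $|\rho|>1$, so $\mathcal R\subseteq\{\pm1\}$. Taking $\rho=1$ gives $b_0=-3$. But then the moves $\gamma,\alpha,\beta$ give
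$$(1,0,1)\to(1,1,-2)\to(0,1,1)\to(1,-1,4),$$
and one more $\beta$ gives $\rho=1/3$.
\end{proof}

\begin{lem}\label{L4}
The orbit is not $0\to1\to c\to1$ with $c\ne0,1$.
\end{lem}

\begin{proof}
Suppose that it is, and take $N$ divisible by $c$. We have $f=1+x(x-c)g$ with $g(1)=-1$, so $c\mid b_0$ and $b_1\equiv-1\pmod{c-1}$. Put $\rho=u(c)/u(1)$, $L=(1-c)K(1,c)$, $k_1=K(1,1)$ and $k_2=K(c,c)$, so that $y=1+b_0k_1$. At the points $1,c$, the values of $\hat U$ are $\rho,1$, and those of $\lambda$ are $L,0$. Hence
$$\begin{array}{rlll}
\beta:&L'=-L,&k_1'=b_1k_2-L^2/y,&k_2'=b_2k_1,\\
\alpha,\gamma:&L'=-cL+(1-c)y\rho,&k_1'=b_1k_2+2L\rho+y\rho^2,&k_2'=1+(b_0+b_2)k_1.
\end{array}$$
Also $\rho'=c/\rho$ for $\alpha$, and $\rho'=y/(y\rho+L)$ for $\gamma$.

\emph{Case 1: $b_0=0$ or $b_1(b_0+b_2)\ne0$.} Then $d\ge3$, since a quadratic has $b_0=-b_2=c$. For a large prime $p$, let $X$ be the set of reductions of $(\rho,L,k_1,k_2)$ over all states with $\rho\ne0,\infty$. (If $b_0=0$, omit $k_1$ and $k_2$.) These $\rho$ are units by Lemma \ref{units}. The formulas show that $\alpha$ is injective on $X$, so it permutes $X$.

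Let $m_j=1+j(c-1)$, which is non-zero for $j\ge0$, and let $\xi_j=(c/m_j,\,1-c,\,1,\,1)$. The state $(x,K_1)$ shows that $\xi_0\in X$. If $\xi_j\in X$, then its preimage under $\alpha$ has $y=1$, $\rho=m_j$ and $L=(1-c)(m_j-1)/c$, so that $y\rho+L=m_{j+1}/c$. Applying $\gamma$ to this preimage gives $\xi_{j+1}\in X$, provided that $p\nmid m_{j+1}$. So each $m_j$ is congruent to a unit of $R$ modulo every sufficiently large prime.

By Dirichlet's theorem, we can choose $j$ so that $|m_j|$ is a prime not dividing $N$, and then a large prime $p\equiv1\pmod{8N}$ that is a non-residue modulo $|m_j|$. By quadratic reciprocity, every unit of $R$ is a square modulo $p$ and $m_j$ is not. This is a contradiction.

\emph{Case 2: $b_0\ne0$ and $b_1=0$.} Then $c=2$, $b_0$ is even, and $\beta$ gives $y'=1-b_0L^2/y$. Start with a non-zero integer $L$ and an odd integer $y$. All later values of $y$ are 2-adic units, and by (U) they are finite in number. But $y''-y'=b_0L^2(y'-y)/(yy')$, so the 2-adic valuations of the differences increase strictly unless $y'=y$. Hence $y-y^2=b_0L^2$ at the start. For $K_1$, this says that $b_0=-2$. Then $\gamma$ takes $(1,K_1)$ to a state with $L=3$ and $y=7$, for which the equation fails.

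\emph{Case 3: $b_0=-b_2\ne0$ and $b_1\ne0$.} Modulo a large prime, $\beta$ is injective on $(L,k_1,k_2)$ and gives $k_2'=1-y\ne1$. As in Lemma \ref{L3}, every $\beta$-orbit that starts with $k_2=1$ must stop. With $\Lambda=b_1b_2$, the values $\eta_0,\eta_1,\dots$ of $y$ on such an orbit satisfy
$$\eta_{j+1}-1=\Lambda(\eta_{j-1}-1)-b_0L^2/\eta_j,\qquad\eta_{-1}=0.$$
We will exhibit one that does not stop.

If a prime divides $b_0$, then on the orbit of $K_1$ every $\eta_j$ is congruent to 1 modulo that prime. So we may assume that $b_0=\pm1$, and hence $c=-1$. From $f'(1)+f'(-1)\equiv f(1)-f(-1)\pmod4$ we get $\Lambda\equiv1\pmod4$. If $b_0=1$, then $K_1$ has $L=2$ and $\eta_0=2$. If $b_0=-1$, then one or two moves $\gamma$ from $(1,K_1)$ give $L=2$, with $\eta_0=-3-\Lambda$ or $\eta_0=1-\Lambda$ respectively.

If $\Lambda=1$, we take $\eta_0=2$ or $-4$, and then $\eta_j\eta_{j+1}=-4(j+1)b_0\ne0$. Otherwise $|\Lambda|\ge3$, and once two consecutive terms satisfy $|\eta_j-1|\ge3$, all later terms do. For $b_0=-1$ and $\eta_0=1-\Lambda$ this holds at once, since $\eta_1-1=-\Lambda+4/(1-\Lambda)$. For $b_0=1$ we have $\eta_1-1=-\Lambda-2$ and $\eta_2-1=\Lambda+4/(\Lambda+1)$, which suffices unless $\Lambda=-3$. In that case the sequence begins $2,2,-4,-1,20,34/5$.
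\end{proof}

\begin{lem}\label{L5}
The orbit is not $0\to1\to-1\to-1$.
\end{lem}

\begin{proof}
Suppose that it is. Since $x^2-1$ divides $f+1$, both $b_1$ and $b_2$ are even. Put $\rho=u(-1)/u(1)$, $L=2K(1,-1)$ and $k=K(-1,-1)$. Then $\hat U(\pm1)=\rho$ and $\lambda(\pm1)=\pm L$. With $W=w(1)=y\rho+L$, the moves are
$$\begin{array}{rll}
\beta:&\rho'=1-2L/W,&L'=2L^2/y,\\
&k'=b_2k-L^2/y,&y'=1+b_0(b_1k-L^2/y),\\[3pt]
\alpha:&\rho'=-1,&L'=2y\rho^2,\\
&k'=b_2k-2L\rho+y\rho^2,&y'=1+b_0(b_1k+2L\rho+y\rho^2).
\end{array}$$

We first find a state with $\rho=\pm1$, $k$ an integer, $y$ odd, and $L$ even and non-zero. If $b_0$ is even, then $(1,K_1)$ will do. If $b_0$ is odd, then $f\ne1-2x^2$, so $d\ge3$. It then suffices to apply $\alpha$ to a state with $\rho=\pm1$, $k$ and $L$ integers, and $y$ even and non-zero. Unless $b_0=-1$, we can use $(1,K_1)$. If $b_0=-1$, two moves $\alpha$ from $(1,K_1)$ or $(x,K_1)$ give $y=b_1(1-b_2)\pm4(b_1+1)$, and one of these values is non-zero.

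On the $\beta$-orbit of the state we have found, $\rho$, $y$ and $W$ remain 2-adic units and $k$ remains 2-integral, while the valuation $\nu\ge1$ of $L$ becomes $2\nu+1$ at each step. The terms of
$$\frac{W'}{y'}-\frac{L'}{y'}+\frac{2L}W=1$$
range over a smooth set and have the distinct valuations $0$, $2\nu+1$ and $\nu+1$. So no subsum vanishes, and Theorem \ref{sunit} is contradicted.
\end{proof}

\begin{lem}\label{L6}
The orbit is not $0\to1\to2\to-1\to2$.
\end{lem}

\begin{proof}
Suppose that it is. Then $d\ge3$, and $b_1$ is even because $x^2-1$ divides $f-2$. Put $k_{ij}=K(c_i,c_j)$, $\rho=u(2)/u(1)$ and $\sigma=u(-1)/u(1)$. At the points $1,2,-1$, the values of $\hat U$ are $\rho,\sigma,\rho$, and those of $\lambda$ are $-k_{12},k_{13},k_{12}$. The definition of a kernel gives $3k_{23}=\sigma k_{12}+2\rho k_{13}$. So with $H=2\sigma k_{12}+\rho k_{13}$, the move $\alpha$ gives
$$\rho'=2\sigma/\rho,\qquad\sigma'=-1,\qquad k_{12}'=y\rho\sigma-H,\qquad k_{13}'=y\rho^2,$$
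and hence $H'=2H$.

Follow the $\alpha$-orbit of $(1,K_1)$. There $\rho$ takes the values $1,2,-1,2,-1,\dots$, all $k_{ij}$ are integers by \eqref{Kp}, and $H=3\cdot2^n$ after $n$ moves. The numbers $w(\pm1)=y\rho\mp k_{12}$ range over a smooth set by Lemma \ref{units}, and so does their sum. By (U), $k_{12}/(y\rho)$ takes finitely many values when $y\ne0$, while $k_{12}=w(-1)$ when $y=0$. Thus the values of $k_{12}$ form a smooth set.

Now (U), applied to $k_{12}'=y\rho\sigma-H$, shows that $y/2^n$ takes finitely many values. So $y$ is even for all large $n$. But $y'=1+b_0(b_1k_{22}-2\rho k_{12}+y\rho^2)$ is odd whenever $y$ is even.
\end{proof}

We now drop our standing assumptions and collect the results.

\begin{thm}\label{main}
Let $f\in\Z[x]$ have degree at least $2$, and let $N\ge1$. Then $S_f$ is specializable over $\Z[1/N]$ if and only if $f(x)$ or $-f(-x)$ is congruent to one of the following, where $a$ denotes an integer that is a unit of $\Z[1/N]$:
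\begin{enumerate}
\item $0$ or $-x$, modulo $x^2$;
\item $x^2-x+1$, $x^2-2x+1$, $x^3-x^2-x+1$ or $-x^3+2x^2-x+1$, modulo $x^2(x-1)^2$;
\item $a$, modulo $x^2(x-a)$;
\item $x^2-x+1+ax(x-1)^2$, modulo $x^2(x-1)^2$;
\item $-x^2+x+1$, modulo $x^2(x-1)^2$, provided that $N$ is even.
\end{enumerate}
The denominators in the regular expansion of $S_f$ involve only finitely many primes if and only if this holds for some $N$.
\end{thm}

\begin{proof}
The classes (1) and (2) are among Cohn's fourteen, so their sums are specializable over $\Z$ by \cite[Theorem 7.12]{cohn}. Sufficiency in cases (3), (4) and (5) was proved in \S\ref{appl}. Replacing $f$ by $-f(-x)$ merely replaces $S_f$ by $-S_f(-x)$.

Conversely, let $S_f$ be specializable over $\Z[1/N]$. The two rational sums fall under (2), so assume that $S_f$ is irrational. The orbit of 0 is finite by Proposition \ref{finite}. If $f(0)=0$, Lemma \ref{L1} gives (1). Otherwise we may assume that $c=f(0)>0$, and Lemmas \ref{orbits} and \ref{L4}--\ref{L6} show that $f(c)$ is 0 or $c$.

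If $f(c)=0$, then $b_1=0$ by Lemma \ref{L3}. So $(x-c)^2$ divides $f$, which forces $c=1$, and the two values of $b_0$ fall under (2). If $f(c)=c$ and $b_0=0$, we have the congruence (3). If $f(c)=c$ and $b_0\ne0$, then one of $b_0,b_1$ is $\pm1$ by Lemma \ref{L2}. Both are divisible by $c$, so $c=1$. The possibilities in that lemma then give the congruence (2), (4) or (5).

It remains to check the conditions on $a$ and $N$, for which we apply Lemma \ref{reg}(1) with the original ring $\Z[1/N]$. In case (3), $(f+x)/(xf)$ is a convergent. So some multiple $t(f+x,\,xf)$ is a column of a matrix in $\SL(\Z[1/N][x])$. The coefficient of $x$ in its top entry shows that $t\in\Z[1/N]$, and setting $x=0$ shows that $ta$ is a unit. Hence $a$ is a unit. In cases (4) and (5), the kernel $K_1$ has $y=a$ and $y=2$ respectively, and $1-1/y=K_1^0(0,0)\in\Z[1/N]$ by Lemma \ref{moves}.

The last assertion follows from Lemma \ref{reg}(2), once the leading coefficient of $f$ is inverted.
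\end{proof}

For example, let $f$ be the Chebyshev polynomial of degree $d\ge2$. Cohn showed that $S_f$ is specializable over $\Z$ when $4\mid d$. Theorem \ref{main} shows that infinitely many primes occur for every other $d$.

\section{Semi-specializability}\label{semi}

Cohn's question can be read in two ways, depending on whether constant partial quotients are allowed. We answer both versions.

\begin{cor}
The sum $S_f$ has a continued fraction with all partial quotients in $N^{-1}\Z[x]$ if and only if the condition of Theorem \ref{main} holds. Thus, if constants are allowed, $S_f$ is semi-specializable exactly when $f(x)$ or $-f(-x)$ falls under $(5)$, or under $(3)$ or $(4)$ with $a=\pm2^k$ and $k\ge1$.
\end{cor}

\begin{proof}
Only sufficiency in cases (3)--(5) needs proof, and there the regular expansion is defined over $\Z[1/N]$. The matrix $D=E(1/N)E(N)E(1/N)$ is diagonal, with entries $-1/N$ and $-N$, so $E(A/N^{2k})=D^kE(A)D^k$. We can therefore replace each $A_n$ by a word in $N^{-1}\Z[x]$ with only one non-constant letter. Each new convergent is the image of a point of $\Q\cup\{\infty\}$ under $M_{n-1}$ or $M_n$, so the new continued fraction still converges to $S_f$.
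\end{proof}

\begin{cor}
Suppose that $S_f$ is not specializable over $\Z$. The denominators in its regular expansion are bounded if and only if $f(x)$ or $-f(-x)$ satisfies the congruence $(3)$, for some $a\ne0$, or the congruence $(5)$. They are all at most $2$ if and only if $f$ is $x^2+x-1$ or $-x^2+x+1$.
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with Propositions \ref{fam3}--\ref{fam5}. In cases (3) and (4) we have $|a|\ge2$. In cases (3) and (5), a denominator of at least 4 already occurs in \eqref{start} when $d\ge3$.
\end{proof}

So for regular expansions, the example that Cohn found is the only one up to symmetry.

\section{Open Questions and Conjectures}

Our methods leave the following questions open.
\begin{enumerate}
\item What is the classification for $f\in\Q[x]$, or over a number field? Theorem \ref{subst} holds over any field, but there is no finite list of orbits to replace Lemma \ref{orbits}.
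\item Is there a similar substitution for the products $\prod(1+1/f^n(x))$ studied in \cite{cohn,mcl}?
\end{enumerate}
Several of the arguments above work modulo every large prime, whereas those that use Theorem \ref{sunit} produce only infinitely many primes. We have not been able to prove the following strengthening of Theorem \ref{main}.

\begin{conj}
If $f$ satisfies none of the congruences of Theorem \ref{main}, for any $N$, then all but finitely many primes divide some denominator in the regular expansion of $S_f$.
\end{conj}

\end{document}
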